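\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={red},citecolor={blue},urlcolor={blue}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\Co}{\mathrm{Co}_0}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\im}{Im}
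\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Modular forms of singular weight]{On the zeros and the classification of orthogonal modular forms of singular weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F22, 11F27, 11F55}
\keywords{Automorphic products, singular weight, simple zeros, eta quotients, Conway's group}

\begin{abstract}
Let $l\geq 3$ and let $F$ be a nonzero modular form of weight $l/2-1$ and arbitrary level on $\mathrm{O}(l,2)$. We prove that all zeros of $F$ are simple, with no assumption on its divisor. Suppose that $l\geq 7$ and that $F$ vanishes only on rational quadratic divisors. We prove that each nonzero boundary value of $F$ is one of seventeen eta quotients attached to Conway's group, and that in twelve of these cases $F$ is the corresponding twisted denominator of the fake monster algebra. For $l=6$ we construct an example whose boundary value does not come from Conway's group.
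\end{abstract}

\maketitle

\section{Introduction}

In this paper we remove the hypothesis on the divisor from a theorem of Wang and Williams on modular forms of singular weight. We then study the classification of singular automorphic products on $\Orth(l,2)$ for $l\geq 7$, with no restriction on the lattice or the group.

Let $M$ be an even lattice of signature $(l,2)$ with $l\geq 3$, and let $\cD(M)$ be one component of
$$
\{[\cZ]\in\PP(M\otimes\CC): (\cZ,\cZ)=0,\ (\cZ,\bar\cZ)<0\}.
$$
Let $\Gamma$ be a subgroup of finite index in the group $\Orth^+(M)$ of isometries preserving $\cD(M)$. A \textit{modular form} of weight $k$ for $\Gamma$ is a holomorphic function on the cone over $\cD(M)$, homogeneous of degree $-k$, on which $\Gamma$ acts by a character. Half-integral weights and multiplier systems are allowed. The least weight of a non-constant form is the \textit{singular} weight $l/2-1$. Forms of this weight have Fourier series supported on isotropic vectors.

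At each one-dimensional cusp a modular form restricts to an elliptic modular form of the same weight, its \textit{boundary value}. A nonzero form of singular weight has a nonzero boundary value. We call two modular forms \textit{equivalent} if they differ by a real isometry and a constant factor. For elliptic modular forms, equivalence refers to the action of $\SL_2(\RR)$ and constant factors.

\begin{definition}[\cite{WW23}]
A non-constant modular form is \textit{special} if every component of its zero divisor is a rational quadratic divisor $\lambda^\perp$, where $\lambda\in M\otimes\QQ$ and $\lambda^2>0$.
\end{definition}

Holomorphic Borcherds products \cite{Bor95,Bor98} are special. The main examples of singular weight come from the automorphism group $\Co$ of the Leech lattice. Let $g\in\Co$ have Frame shape $\prod d^{b_d}$, that is, characteristic polynomial $\prod(X^d-1)^{b_d}$, and put $\eta_g(\tau)=\prod\eta(d\tau)^{b_d}$. Suppose that $l=2+\sum b_d$ is at least $3$. Borcherds \cite{Bor92} attached to $g$ a twisted denominator $\Phi_g$ of the fake monster algebra. By work of Scheithauer \cite{Sch04,Sch09}, completed in \cite[\S 6]{WW22}, it is a Borcherds product of singular weight on $\Orth(l,2)$. One of its boundary values is $\eta_g$.

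Borcherds \cite[\S 17, Problem 3]{Bor95} raised the problem of classifying the products of singular weight. Wang and Williams \cite{WW23} proved that a special form of singular weight has simple zeros and is anti-invariant under the reflections in its zeros. They deduced that $l\leq 20$ or $l=26$, and that the form is unique when $l=26$. Li and Wang \cite{LW26} proved that there are finitely many such forms up to equivalence. The published explicit lists need a hypothesis on the lattice. Scheithauer \cite{Sch06,Sch17} and Dittmann \cite{Dit19} treat certain lattices of squarefree level. Driscoll-Spittler, Scheithauer and Wilhelm \cite{DSW23} and Sun, Wang and Williams \cite{SWW26} treat products on lattices $2U\oplus L$, where $U$ is the unimodular hyperbolic plane.

Our first result is that the simplicity of the zeros does not depend on $F$ being special. The proof combines the Laplace operator with the hyperbolic Ax--Lindemann theorem.

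\begin{theorem}\label{MTH1}
Let $M$ be an even lattice of signature $(l,2)$ with $l\geq 3$. Every nonzero modular form of singular weight for a finite-index subgroup of $\Orth^+(M)$ has only simple zeros.
\end{theorem}

Next we determine the boundary values of special forms.

\begin{theorem}\label{MTH2}
Let $l\geq 7$ and let $F$ be a special modular form of singular weight for a finite-index subgroup of $\Orth^+(M)$. Every nonzero boundary value of $F$ is equivalent to $\eta_g$ for one of the following seventeen Frame shapes of $\Co$, and all of them occur.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
l & \operatorname{tr}(g)\neq 0 & \operatorname{tr}(g)=0\\ \hline
26 & 1^{24} & \\
18 & 1^82^8 & \\
14 & 1^63^6 & 2^{12}\\
12 & 1^42^24^4 & \\
10 & 1^45^4,\quad 1^22^23^26^2,\quad 1^82^{-8}4^8 & 3^8,\quad 2^44^4\\
8 & 1^37^3,\quad 1^22^14^18^2,\quad 1^{-3}3^9,\quad 1^{-4}2^64^4,\quad 1^52^{-4}3^16^4 & 2^36^3,\quad 4^6
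\end{array}
$$
\end{theorem}

In twelve cases a single boundary value determines the whole form.

\begin{theorem}\label{MTH3}
Let $F$ be as in Theorem \ref{MTH2}. If a boundary value of $F$ is equivalent to $\eta_g$ for one of the twelve Frame shapes above with $\operatorname{tr}(g)\neq 0$, then $F$ is equivalent to $\Phi_g$.
\end{theorem}

Theorems \ref{MTH2} and \ref{MTH3} contain the bound on $l$ and the uniqueness statement of \cite{WW23}. Their proofs use neither the Borcherds input of $F$ nor a classification of reflective lattices. Only four eta quotients in the table are not cusp forms, so we obtain the following.

\begin{corollary}
A special modular form of singular weight with $l\geq 7$ which does not vanish at every zero-dimensional cusp is equivalent to $\Phi_g$, where $g$ has Frame shape $1^82^{-8}4^8$, $1^{-3}3^9$, $1^{-4}2^64^4$ or $1^52^{-4}3^16^4$.
\end{corollary}

The relation with Conway's group in Theorem \ref{MTH2} does not extend to $l=6$.

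\begin{theorem}\label{MTH4}
There is a special modular form of singular weight on $\Orth(6,2)$ with boundary value $\eta(3\tau)^2\eta(9\tau)^2$. This eta product is not equivalent to $\eta_g$ for any $g\in\Co$.
\end{theorem}

These results fall short of a full classification. We expect Theorem \ref{MTH3} to hold for the five Frame shapes of trace zero, but we do not prove this, and we do not classify the forms with $l\leq 6$.

Theorem \ref{MTH1} is proved in Section \ref{sec:th1}, which is independent of the rest. Section \ref{sec:cusp} describes a special form near a one-dimensional cusp. Sections \ref{sec:th2}, \ref{sec:th3} and \ref{sec:th4} contain the proofs of Theorems \ref{MTH2}, \ref{MTH3} and \ref{MTH4}. We write $\ee(t)=e^{2\pi it}$ and $q=\ee(\tau)$, and $L^*$ is the dual of a lattice $L$.

\section{Proof of Theorem \ref{MTH1}}\label{sec:th1}

Realize $\cD(M)$ as a tube domain in a complex quadratic space. Let $\nabla$ be the holomorphic gradient and $\mathbf\Delta=\frac12(\nabla,\nabla)$ the Laplace operator. A form of singular weight satisfies $\mathbf\Delta F=0$, because its Fourier exponents are isotropic. We may assume that $\Gamma$ is neat, so that $X=\Gamma\backslash\cD(M)$ is a smooth quasi-projective variety. We use two facts about an irreducible subvariety $D\subsetneq X$.
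\begin{enumerate}
\item[(A)] Every maximal irreducible algebraic subvariety of the preimage of $D$ in $\cD(M)$ maps onto a weakly special subvariety of $X$ \cite{KUY16}.
\item[(B)] If $D$ lies in no proper special subvariety of $X$, then the weakly special subvarieties of positive dimension contained in $D$ are not Zariski dense in $D$. This is \cite[Th\'eor\`eme 1.3]{Ull14} in the case of a simple adjoint group.
\end{enumerate}

\begin{lemma}\label{lem:char}
Let $D\subset X$ be a prime divisor, and let $u$ be a reduced local equation of its preimage at a smooth point. Then $(\nabla u,\nabla u)$ does not vanish identically on $\{u=0\}$.
\end{lemma}
\begin{proof}
Suppose that $(\nabla u,\nabla u)=2hu$ with $h$ holomorphic. The vector field $\xi=\nabla u$ is then tangent to $\{u=0\}$. On this hypersurface the derivative of $\xi$ along itself is $\frac12\nabla(\xi,\xi)=h\xi$. The integral curves of $\xi$ are therefore pieces of straight lines, and they fill the hypersurface. By (A), an open subset of $D$ is covered by weakly special subvarieties of positive dimension contained in $D$. By (B), the divisor $D$ is a special subvariety, so it is totally geodesic.

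A tangent space of $\cD(M)$ can be identified with $\CC^l$ so that the bilinear form is proportional to the standard one and the Jordan triple product is
$$
\{x,y,z\}=(x,\bar y)z+(z,\bar y)x-(x,z)\bar y.
$$
The tangent space $\xi^\perp$ of a totally geodesic hypersurface is closed under this product. Here it contains the isotropic vector $\xi$. Since $l\geq 3$, it also contains a vector $x$ with $(x,x)\neq 0$. From $\{x,\xi,x\}\in\xi^\perp$ we get $(\xi,\bar\xi)=0$, which is absurd.
\end{proof}

The following statement includes Theorem \ref{MTH1}.

\begin{theorem}
A nonzero meromorphic modular form $F$ of singular weight with $\mathbf\Delta F=0$ is holomorphic and has only simple zeros.
\end{theorem}
\begin{proof}
The divisor of $F$ on $X$ is algebraic. Near a general point of a component of multiplicity $d\neq0$, write $F=u^dG$ with $G$ a unit. As in \cite{WW23}, we look at the leading term of
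$$
0=\mathbf\Delta F=\tfrac12d(d-1)(\nabla u,\nabla u)\,G\,u^{d-2}+O(u^{d-1}).
$$
Lemma \ref{lem:char} gives $d=1$.
\end{proof}

\section{The expansion at a one-dimensional cusp}\label{sec:cusp}

In Sections \ref{sec:cusp}--\ref{sec:th3}, $F$ is special of singular weight $k=l/2-1$. A \textit{root} of $F$ is a vector $\lambda\in M\otimes\RR$ with $\lambda^2=2$ such that $F$ vanishes on the \textit{mirror} $\lambda^\perp$. There are finitely many $\Gamma$-orbits of roots. By \cite[Theorems 1.2 and 1.4]{WW23}, the mirrors are simple zeros, each reflection $\sigma_\lambda$ sends $F$ to $-F$, and these reflections preserve a common lattice. In particular they permute the roots, and the trace of $\sigma_\lambda\sigma_\mu$ shows that
\begin{equation}\label{eq:integral}
(\lambda,\mu)^2\in\ZZ\quad\text{for all roots $\lambda,\mu$.}
\end{equation}

Fix a rational isotropic plane $P$ at which the boundary value $f$ is nonzero. We study the first two Fourier--Jacobi coefficients at $P$, as was done for lattices $2U\oplus L$ in \cite[Theorem 3.5]{WW22}. Write $M\otimes\RR=\RR^2\oplus V\oplus\RR^2$ with $V$ Euclidean of dimension $2k$, so that
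$$
(u,x,u')^2=x^2+2\det(u,u'),\qquad P\otimes\RR=\{(0,0,u')\}.
$$
We call $u$ the \textit{head} of $(u,x,u')$. Evaluating $F$ at $\cZ=\big(\binom\tau1,-z,\binom{z^2/2}{0}-\omega\binom\tau1\big)$ gives
$$
F(\tau,z,\omega)=f(\tau)+\sum_{m>0}\phi_m(\tau,z)\ee(m\omega),\qquad \phi_m=\sum_{x\in V}a_m(x)\,\ee\big(mx^2\tau/2+m(x,z)\big).
$$
We allow changes of coordinates by real isometries preserving $P$. These include the Heisenberg group, which does not change $f$, a rescaling of $(z,\omega)$, and $\SL_2(\RR)$ acting on $u$ and $u'$. The \textit{cusps} of $f$ correspond to the rational lines in $P$.

\begin{lemma}\label{lem:unit}
Every root has nonzero head, and $f$ has no zeros in $\HH$.
\end{lemma}
\begin{proof}
The reflection in a root with head $0$ would give $f=-f$. On the mirror of a root with head $u\neq 0$ we have
$$
\im\omega-\frac{(\im z)^2}{2\im\tau}\leq\frac{\im\tau}{|\det(u,\binom\tau1)|^2}.
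$$
Indeed, by $\SL_2(\RR)$-invariance we may take $u=\binom10$, and then the mirror has an equation $\omega+(x,z)+(x^2/2-1)\tau+t=0$ with $t$ real. The heads lie in finitely many lattices. Hence $F(\tau,0,\omega)\neq0$ when $\tau$ lies in a compact set and $\im\omega$ is large. Now apply Hurwitz's theorem.
\end{proof}

The next result is a denominator formula of the kind found by Borcherds \cite{Bor92}; see \cite{SWW26} for products on $2U\oplus L$. Put
$$
\lambda(m,y,t)=\sqrt m\,\Big(\tbinom10,\ y,\ \tbinom{t/m}{1/m-y^2/2}\Big).
$$
This vector has norm $2$, and its mirror is $m(\omega+(y,z)+y^2\tau/2)-\tau+t=0$.

\begin{proposition}\label{prop:simple}
Suppose that $\infty$ is a cusp and that the leading term of $f$ is $aq$. Then $f\in\CC[[q]]$, and there is a set of triples $(m,y,t)\in\RR_{>0}\times V\times\RR/\ZZ$, called simple roots of level $m$, centre $y$ and phase $t$, with the following properties.
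\begin{enumerate}
\item For every representative $t$, the vector $\lambda(m,y,t)$ is a root. The form $F$ is determined by $f$ and the simple roots.
\item For distinct simple roots, $m+m'-mm'(y-y')^2/2$ is a non-positive integer multiple of both $m$ and $m'$.
\item The closed balls with centres $y$ and radii $\sqrt{2/m}$ cover $V$.
\item The least level $m_0$ is the least $m>0$ with $\phi_m\neq0$. We have $a_{m_0}(y)=-a\,\ee(t)$ if $(m_0,y,t)$ is a simple root, and $a_{m_0}$ vanishes elsewhere.
\item If a root has head $\binom r0$, then $r^2\geq m_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $Z=(\tau,z,\omega)=X+iY$. Denote the linear form $n\tau+(x,z)+m\omega$ by $\alpha=(n,x,m)$ and give it the norm $x^2-2nm$. We regard $Y$ as a vector of this Lorentzian space through $\alpha(Y)=-(\alpha,Y)$. The Fourier exponents of $F$ lie on the boundary of the cone in which $Y$ varies. They span a lattice, because the stabilizer of the cusp in $\Gamma$ permutes them and acts on hyperbolic space with finite covolume.

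A mirror whose head is not a multiple of $\binom10$ is a quadric $(Z-X_0)^2=\kappa$, with $X_0$ real and $\kappa>0$ bounded. On it $-Y^2\leq\kappa$. So for large $-Y^2$ the only zeros of $F$ are on the remaining mirrors, which are real affine hyperplanes. A parallel class of these is infinite, discrete and stable under its own reflections. It therefore has the form $\alpha(Z)+t\in\ZZ$, which normalizes $\alpha$ up to sign. The product of the reflections in two adjacent mirrors is the translation by $\alpha^\vee=2\alpha/\alpha^2$. It fixes $F$, so
\begin{equation}\label{eq:coroot}
(\nu,\alpha^\vee)\in\ZZ\quad\text{for every exponent $\nu$ of $F$.}
\end{equation}

The hyperplanes $\alpha(Y)=0$ are locally finite and cut the cone into chambers for a reflection group $W$. Let $\cC$ be a chamber. Over the convex set of $Y\in\cC$ with $-Y^2$ large, $F$ has no zeros. There it equals $\ee(\rho(Z))$ times the exponential of a periodic function, for a unique $\rho$. Along a general ray in $\cC$ one term of the Fourier series dominates, and its exponent must be $\rho$. So $\rho$ is an exponent, and $\nu(Y)\geq\rho(Y)$ for all exponents $\nu$ and all $Y\in\bar\cC$. If $\nu$ itself lies in $\bar\cC$, we may take $Y=\nu$. This gives $(\rho,\nu)=0$, so $\nu$ and $\rho$ are proportional.

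Every exponent is $W$-equivalent to one in $\bar\cC$. Choose $\cC$ with $(1,0,0)\in\bar\cC$. As $F$ has no constant term, $\rho=(1,0,0)$. By anti-invariance,
\begin{equation}\label{eq:denominator}
F(Z)=\sum_{w\in W}\det(w)\,f\big(\rho(\tilde wZ)\big),
\end{equation}
where $\tilde w$ is a product of reflections in mirrors with linear part $w$.

Let $\alpha$ define a wall of $\cC$ and be positive on $\cC$. Near a general point far out on this wall, $F$ is a unit times $1-\ee(\alpha(Z)+t)$. The vector attached to the adjacent chamber is therefore $\rho+\alpha$. It is also $\sigma_\alpha\rho$, so $(\rho,\alpha^\vee)=-1$. Thus
$$
\alpha=m(y^2/2,y,1)-\rho,\qquad \alpha^2=2m,
$$
for some $m>0$ and $y\in V$. These triples $(m,y,t)$ are the simple roots.

Now \eqref{eq:coroot} gives $f\in\CC[[q]]$, and \eqref{eq:denominator} gives (1). The number in (2) is $(\alpha,\alpha')$. It is non-positive for distinct walls, and its divisibility follows from \eqref{eq:coroot} applied to $\rho$, $\rho+\alpha$ and $\rho+\alpha'$. Part (4) holds because $w\rho-\rho$ is a sum of at least two of the $\alpha$ when $w$ has length at least two. In (5), the normalized form $\alpha$ is $W$-equivalent to a simple one of some level $m$, and $r=\pm\sqrt m\,(\rho,\alpha^\vee)$ is a nonzero integer multiple of $\sqrt m$.

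Finally, by \eqref{eq:coroot} the centres lie in a lattice, so the balls in (3) are locally finite. The vector $(p^2/2,p,1)$ lies in $\bar\cC$ if and only if $p$ lies in none of the open balls. If (3) failed, $\bar\cC$ would contain an open set of isotropic rays. The orbit of the ray of $\rho$ under the stabilizer of the cusp is dense. So $\bar\cC$ would contain an exponent not proportional to $\rho$, which is impossible.
\end{proof}

From now on we rescale $\omega$ so that $m_0=1$, and we put $\theta=-\phi_1$. By (4), this normalization is the same at all cusps of $f$. Suppose that $\gamma\in\SL_2(\RR)$ maps $\infty$ to a cusp and that $f|\gamma=a_\gamma q+\cdots$ with $a_\gamma\neq0$. Then the proposition applies to $F|\gamma$, and
\begin{equation}\label{eq:theta}
\theta|\gamma=a_\gamma\sum_{x\in S_\gamma}\ee\big(t_x+x^2\tau/2+(x,z)\big),
\end{equation}
where $S_\gamma$ is the set of centres of level one. By (2), the squared distances in $S_\gamma$ are even and at least $4$. So the differences of points of $S_\gamma$ span an even lattice $\Lambda_\gamma$. Let $R_\gamma$ be the set of roots $\gamma\lambda(1,x,t)$ of $F$ with $x\in S_\gamma$ and $t\equiv t_x$ modulo $1$. We drop the subscript when $\gamma=1$.

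\begin{lemma}\label{lem:head}
If $u$ is the head of a root, then $f$ vanishes at the cusp $[u]$. If $\gamma$ is as above with $\gamma\infty=[u]$, then $u=r\gamma\binom10$ with $|r|\geq1$.
\end{lemma}
\begin{proof}
The reflection in the root forces the constant term of $F$ at this cusp to vanish. The second claim is Proposition \ref{prop:simple} (5).
\end{proof}

We now compare two cusps.

\begin{lemma}\label{lem:two}
Let $k\in\ZZ$ and $f=q+\cdots$, and let $\gamma=\mat abcd$ be as above with $c>0$. Let $\mu\in R_\gamma$.
\begin{enumerate}
\item Let $\lambda=\lambda(m,y,t)$ come from a simple root of $F$. As $t$ varies modulo $1$, the number $(\lambda,\mu)$ runs through a coset of $(c/\sqrt m)\ZZ$. The number $c^2/m$ is an integer, and $(\lambda,\mu)\in\sqrt e\,\ZZ$ for its squarefree part $e$.
\item Let $\delta$ be the density of $S$. The mean of $\ee(-(\lambda,\mu)/c)$ over $\lambda\in R$ is
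$$
\delta^{-1}(i/c)^ka_\gamma\,\ee(-(a+d)/c).
$$
Moreover, $S$ is invariant under translation by $c\Lambda_\gamma^*$.
\item Suppose that $a=d=0$ and $(R,R_\gamma)\subset c\ZZ$. After a Heisenberg transformation, $S=\Lambda$ and $S_\gamma=c\Lambda^*$, and all their phases vanish.
\end{enumerate}
\end{lemma}
\begin{proof}
Translating $\tau$ at the two cusps reduces us to $a=d=0$ and multiplies $a_\gamma$ by $\ee(-(a+d)/c)$. For $\mu=\gamma\lambda(1,y',t')$ we then have
\begin{equation}\label{eq:pairing}
(\lambda(m,y,t),\mu)=\frac c{\sqrt m}\Big(\frac{m(y,y')}c+mt'-t\Big).
\end{equation}
By \eqref{eq:integral}, every member of the coset in (1) has an integral square. Second differences show that $c^2/m$ is rational, and it is an algebraic integer. First differences then show that $(\lambda,\mu)\in\sqrt e\,\QQ$. This proves (1).

The measure $\nu=\sum_{x\in S}\ee(t_x)\delta_x$ is periodic under a lattice up to a character, because $\Gamma$ meets the Heisenberg group in a lattice. Let $\hat\nu(\xi)$ be its Fourier coefficient, that is, $\delta$ times the mean of $\ee(t_x-(x,\xi))$. Poisson summation gives
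$$
\theta|\gamma=(c/i)^k\sum_{y'}\hat\nu(y'/c)\,\ee\big(y'^2\tau/2+(y',z)\big).
$$
Comparison with \eqref{eq:theta} and \eqref{eq:pairing} gives the mean in (2). It also shows that $\hat\nu$ is supported on a coset of $c^{-1}\Lambda_\gamma$, which gives the periodicity.

In (3) we can arrange that $0\in S\cap S_\gamma$ and $t_0=0$. By \eqref{eq:pairing}, all phases then vanish and $S_\gamma\subset c\Lambda^*$. So $S=\Lambda$ by (2), and $S_\gamma=c\Lambda^*$ by Poisson summation.
\end{proof}

\section{Proof of Theorem \ref{MTH2}}\label{sec:th2}

Let $k>2$. By Lemma \ref{lem:unit} and the valence formula, $f$ vanishes at some cusp. After rescaling the bilinear form, we may use rational coordinates in which $f=q+\cdots$ and $m_0=1$. The mirrors are rational, so we may also assume that $(1,0,0)$ is a simple root. Then
\begin{equation}\label{eq:swap}
F(\omega,z,\tau)=-F(\tau,z,\omega).
\end{equation}

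\begin{lemma}\label{lem:congruence}
The weight $k$ is an integer, and $f$ is modular for a congruence subgroup.
\end{lemma}
\begin{proof}
The functions $\tau\mapsto F(\tau,0,\omega)$ lie in one finite-dimensional space $\mathcal M$ of modular forms of weight $k$. By \eqref{eq:swap}, $F(\tau,0,\omega)\in\mathcal M\otimes\mathcal M$. Put $g_m(\tau)=\phi_m(\tau,0)$. Suppose that a linear form $\ell$ on $\mathcal M$ kills every $g_m$. Applying it in the variable $\tau$ shows that the constant $\ell(f)$ lies in $\mathcal M$, so $\ell(f)=0$. Hence $f$ lies in the span of the $g_m$. Each $g_m$ is a theta series with periodic coefficients. So $f$ and all $g_m$ are modular for one group $\Gamma(N)$ with $4\mid N$, with the theta multiplier if $k\notin\ZZ$.

Suppose that $2k$ is odd, and write $f=\sum c_mq^m$. By \eqref{eq:swap}, the constant term of $g_m$ is $-c_m$. Let $\mat abcd\in\Gamma(N)$ have $d>0$ and $b,c$ sufficiently divisible in terms of $m$. By the theta transformation formula \cite[Proposition 2.1]{Shi73}, this matrix multiplies the constant term of $g_m$ by the symbol $\big(\frac{mD}d\big)$, where $D$ depends only on $V$. If $c_m\neq0$, the symbol must be $1$ for all such $d$, and so $\sqrt{mD}\in\QQ(\ee(1/N))$. Thus $f$ is supported on finitely many square classes. By a theorem of Vign\'eras \cite[Th\'eor\`eme 3]{Vig77}, a nonzero form of half-integral weight on a group $\Gamma_1(N')$ with this property has weight $1/2$ or $3/2$. Applied to $f(N\tau)$, this contradicts $k>2$.
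\end{proof}

Let $G$ be the stabilizer of $f$ in $\SL_2(\QQ)$. It is discrete and contains a congruence subgroup. After a rational conjugation it is a congruence subgroup of $\SL_2(\ZZ)$. Let $\bar G$ be its image in $\PSL_2(\ZZ)$, with index $n$ and with $e_2$ and $e_3$ elliptic points of orders $2$ and $3$. Since $f$ has no zeros, $e_2=0$ unless $4\mid k$, and $e_3=0$ unless $3\mid k$.

If $f$ begins with $q^h$ at a cusp and $h>0$, then it is a power series in $q^h$ by Proposition \ref{prop:simple}. So the translation by $1/h$ at this cusp lies in $G$. The order of $f$ at a cusp of $\bar G$ is therefore $1$, $1/2$ or $0$. The order $1/2$ occurs exactly at the irregular cusps, and only for odd $k$. Let $r_1$, $r_2$ and $r_0$ count the cusps of these three kinds. The valence formula reads $kn/12=r_1+r_2/2$. As $k>2$, the genus formula forces $\bar G$ to have genus zero, and then
\begin{equation}\label{eq:valence}
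(k-2)r_1+(k-1)r_2+k\big(r_0+\tfrac12e_2+\tfrac23e_3\big)=2k.
\end{equation}
The group $\bar G$ and the orders at its cusps determine $f$ up to a scalar. We need the following facts on congruence subgroups of genus zero \cite{Seb01,CP03}.
\begin{enumerate}
\item[(a)] The torsion-free ones of index at most $24$ are conjugate in $\PSL_2(\RR)$ to $\Gamma_0(4)$ (index $6$), to $\Gamma_1(5)$, $\Gamma_0(6)$, $\Gamma_0(8)$, $\Gamma_0(9)$ (index $12$), or to $\Gamma_1(7)$, $\Gamma_1(8)$, $\Gamma_0(12)$, $\Gamma_0(16)$ (index $24$).
\item[(b)] None has $(n,e_2,e_3)=(9,1,0)$, $(10,0,1)$ or $(16,0,1)$.
\item[(c)] Those with $(n,e_2,e_3)=(6,2,0)$ are $\Gamma_0(5)$, a subgroup of $\Gamma_0(2)$ with cusp widths $2,4$, and a group with widths $3,3$. Those with $(8,0,2)$ are $\Gamma_0(7)$, a subgroup of $\Gamma_0(3)$ with widths $2,6$, and a group with widths $4,4$.
\end{enumerate}
For $\Gamma_0(2)$, $\Gamma_0(3)$ and the groups of index $6$ and $12$ in (a), the normalizer is transitive on the cusps. For $\Gamma_0(4)$ it induces all permutations of the cusps. We now solve \eqref{eq:valence}, naming each eta quotient by an equivalent Frame shape.

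\smallskip
\textit{Weight $k\geq7$.} There are at most two cusps, so $kn\leq24$. Either $(k,n)=(12,1)$, or $(k,n)=(8,3)$ and $\bar G=\Gamma_0(2)$. We get $1^{24}$ and $1^82^8$.

\smallskip
\textit{Weight $6$.} Here $r_0=0$, $r_1+e_3=3$ and $n=2r_1$. For $n=2$ and $n=6$ we get $2^{12}$. For $n=4$ we have $\bar G=\Gamma_0(3)$ and get $1^63^6$.

\smallskip
\textit{Weight $5$.} Here $(r_1,r_2,r_0)=(2,1,0)$ and $n=6$. We get $1^42^24^4$.

\smallskip
\textit{Weight $4$.} Here $r_1+2r_0+e_2=4$ and $n=3r_1$. Let $r_0=0$. For $e_2=0$, the groups of index $12$ give $1^45^4$, $1^22^23^26^2$, $2^44^4$ and $3^8$. The case $e_2=1$ is excluded by (b). By (c), $e_2=2$ gives $1^45^4$, $2^44^4$ and $3^8$ again. The case $e_2=3$ gives $3^8$. If $r_0=1$, then $\bar G$ is conjugate to $\Gamma_0(4)$ or $\Gamma_0(2)$, and we get $1^{-8}2^{16}$. The shift $\tau\mapsto\tau+1/2$ turns this into $1^82^{-8}4^8$.

\smallskip
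\textit{Weight $3$.} Here $r_1+2r_2+3r_0+2e_3=6$ and $n=4r_1+2r_2$. Let $r_0=0$. For $r_1=6$, the groups of index $24$ give $1^37^3$, $1^22^14^18^2$, $2^36^3$ and $4^6$. The case $r_1=4$ is excluded by (a) and (b). If $r_1=0$, then $f^2$ is one of the forms of weight $6$ above, and we get $4^6$ or $2^36^3$. If $r_1=2$, then $n=8$, $10$ or $12$. By (c), $n=8$ gives $1^37^3$, $2^36^3$ and $4^6$, and (b) excludes $n=10$. Each group of index $12$ in (a) has a congruence lift without $-1$ and without irregular cusps, namely its intersection with $\Gamma_1(5)$, $\Gamma_1(3)$ or $\Gamma_1(4)$. Intersecting $G$ with this lift gives a double cover branched at the two irregular cusps. This brings us back to the case $r_1=6$.

Now let $r_0=1$. Then $(r_1,r_2,e_3)$ is $(1,0,1)$, $(1,1,0)$ or $(3,0,0)$. The groups $\Gamma_0(3)$ and $\Gamma_0(9)$ give $1^{-3}3^9$, the groups $\Gamma_0(4)$ and $\Gamma_0(8)$ give $1^{-4}2^64^4$, and $\Gamma_0(6)$ gives $1^52^{-4}3^16^4$. It remains to exclude $\Gamma_1(5)$. Here we may assume that $f$ has simple zeros at $\infty$ and $0$. Lemma \ref{lem:two} (1) and (3) apply with $c^2=5$. They produce an even lattice of rank $6$ whose determinant is a power of $5$. But an odd determinant of an even lattice of rank $6$ is congruent to $3$ modulo $4$.

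\smallskip
Each of the seventeen forms $\eta_g$ is a boundary value of $\Phi_g$. This completes the proof of Theorem \ref{MTH2}.

\section{Proof of Theorem \ref{MTH3}}\label{sec:th3}

Since $\Phi_g$ satisfies the hypotheses, it suffices to show that $f$ determines the simple roots up to a change of coordinates. We use the following facts from \cite{CS99}. The densest lattices in dimensions $6$ and $8$ are $E_6$ and $E_8$, uniquely up to similarity. The lattice $E_6^*(3)$ has covering radius $\sqrt2$. By Proposition \ref{prop:simple} (2), it follows that all simple roots have level one when $S=E_6^*(3)$.

\subsection{The Frame shape $1^{-3}3^9$}
The form $f$ does not vanish at $0$, and it is invariant under $\gamma=\mat1031$. For $x\in S$ and $y\in S_\gamma$, let $\lambda_x\in R$ and $\mu_y\in R_\gamma$ be roots with these centres. By Lemma \ref{lem:two} (1), the values of $(\lambda_x,\mu_y)$ fill a residue class $p(x,y)\in\ZZ/3$. We have $p(x,y)\neq1$, since otherwise some $\mu_y-\lambda_x$ would be a root with head $\binom03$, against Lemma \ref{lem:head}.

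By Lemma \ref{lem:two} (2), the mean of $\ee(-p(x,y)/3)$ over $x$ is $\ee(1/12)/(27\delta)$. So in each column of $p$ one third of the entries are $2$ and the rest are $0$, and $\delta=3^{-5/2}$. Applying the lemma to $F|\gamma$ and $-\gamma^{-1}$ gives the same conclusions for the rows of $p$ and the density of $S_\gamma$.

Put $T=3\Lambda_\gamma^*$, a lattice of periods of $S$. By \eqref{eq:pairing}, the rows of $x$ and $x'$ differ by a constant exactly when $x-x'\in T$. By the proportions just found, they are then equal. Let $x\neq x'$ and $j=(\lambda_x,\lambda_{x'})=2-(x-x')^2/2\leq 0$. The root $\beta=\lambda_{x'}-j\lambda_x$ has head $(1-j)\binom10$. If $(\beta,\mu_y)=1-j$, then $\sigma_{\mu_y}\beta$ has its head at the cusp $0$, which is impossible. Therefore
$$
p(x',y)-1\not\equiv j\,(p(x,y)-1)\pmod 3\quad\text{for all $y$.}
$$
If $j\equiv1$, the two rows are complementary, which contradicts the proportions. If $j\equiv2$, they are equal. Hence $(x-x')^2\equiv1\pmod3$ whenever $x-x'\notin T$. Adding elements of $T$ to $x$ shows that $(T,\Lambda)\subset3\ZZ$.

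Let $r=|S/T|$ and $r'=|S_\gamma/3\Lambda^*|$. Both are multiples of $3$, and the densities give $|\Lambda/T|=rr'/3$. Choose representatives $x_0,\dots,x_{r-1}$ of $S/T$. Modulo $3$, the Gram matrix of the $x_i-x_0$ has $1$ on the diagonal and $2$ elsewhere, so its rank is at least $r-2$. Thus $3^{r-2}\leq rr'/3$, and likewise $3^{r'-2}\leq rr'/3$. This forces $r=r'=|\Lambda/T|=3$. So $S$ is a coset of $\Lambda$, and $\det\Lambda=3^5$. Comparing determinants gives $T=3\Lambda^*$. The lattice $T(1/3)$ is even of determinant $3$, so it is $E_6$ and $\Lambda\cong E_6^*(3)$.

We can arrange that $0\in S\cap S_\gamma$, $p(0,0)=2$ and $t_0=0$. Then $p(x,0)$ is $2$ on $T$ and $0$ elsewhere, and this determines every phase $t_x$. There are no further simple roots, so $F$ is determined.

\subsection{Reduction of the other eleven cases}
We replace $1^{-4}2^64^4$ by $1^42^{-6}4^8$, using the shift $\tau\mapsto\tau+1/2$. In each case $f=\prod\eta(d\tau)^{b_d}$, and $N=24/\sum(b_d/d)$ is an integer with $N\leq8$. For $c=\sqrt N$ and $\gamma=\mat0{-1/c}c0$ we have
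$$
f|\gamma=(c/i)^k\prod d^{-b_d/2}\cdot q+\cdots.
$$
The leading exponent of $f|\mat1021$ is $h=\frac1{24}\sum b_d\gcd(2,d)^2/d$. In every case $Nh\leq2$, and $h=0$ when some $b_d$ is negative.

Call $(m,y)$ a \textit{candidate} if $m$ is a positive divisor of $N$, $y\in\Lambda^*\cap m^{-1}\Lambda$, and $y^2\equiv2/m\pmod2$.

\begin{lemma}\label{lem:lattice}
In suitable coordinates $S=\Lambda$ and $S_\gamma=\sqrt N\Lambda^*$. Both are even lattices of minimum at least $4$, and $\det\Lambda=\prod d^{b_d}$. Every simple root has phase $0$ and is a candidate. If $h=0$, its level is at most $N/3$.
\end{lemma}
\begin{proof}
Let $\lambda=\lambda(m,y,t)$ come from a simple root, and let $\mu\in R_\gamma$. We claim that $(\lambda,\mu)\in\sqrt{N/m}\,\ZZ$. If not, then by Lemma \ref{lem:two} (1) we have $N/m=4e$ and can arrange that $(\lambda,\mu)=-\sqrt e$. The root $\sigma_\lambda\mu$ then has head $\frac12\sqrt N\binom12$. Lemma \ref{lem:head} gives $Nh\geq4$, which is false.

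Lemma \ref{lem:two} (2) and (3) now give the statements about $\Lambda$. By \eqref{eq:pairing}, $m(y,\xi)+mt'-t\in\ZZ$ for all $\xi\in\Lambda^*$ and $t'\in\ZZ$. So $t$ and $m$ are integers and $my\in\Lambda$. Proposition \ref{prop:simple} (2) gives $(y-x)^2\equiv2/m\pmod 2$ for all $x\in\Lambda$, so $(m,y)$ is a candidate. Finally, the heads of the roots $\sigma_\mu\lambda$ are $\sqrt m\binom1{jN/m}$ with $j\in\ZZ$. If $h=0$, Lemma \ref{lem:head} shows that $N/m$ does not divide $2$.
\end{proof}

The remaining geometric argument follows Borcherds \cite{Bor90}. A candidate defines a vector $\alpha=m(y^2/2,y,1)-\rho$ of $K=U\oplus\Lambda$ which lies in $mK^*$. Two distinct candidates \textit{overlap} if
$$
(\alpha,\alpha')=m+m'-mm'(y-y')^2/2>0.
$$
This number is divisible by $m$ and $m'$. So an overlap with $m\leq m'$ forces
\begin{equation}\label{eq:overlap}
m\mid m'\quad\text{and}\quad(y-y')^2=2/m'.
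\end{equation}
This is impossible for $m'=1$ and for $m'=N$. A candidate which overlaps no simple root is itself a simple root, since otherwise its centre would lie outside all the balls of Proposition \ref{prop:simple} (3). It therefore suffices to prove two statements in each case.
\begin{enumerate}
\item[(I)] The form $f$ determines $\Lambda$ up to isometry.
\item[(II)] No two candidates overlap whose levels exceed $1$ and are allowed by Lemma \ref{lem:lattice}.
\end{enumerate}
Indeed, the simple roots are then exactly the allowed candidates which overlap none of level one. Statement (II) is not needed when $\Lambda=E_6^*(3)$.

Note also that $\theta(\tau,0)$ is the theta series of $\Lambda$. It is a modular form on $\Gamma_0(N)$ whose character and first two coefficients at $\infty$ and at $0$ are known. For $(k,N)=(5,4)$ and $(3,8)$, these data determine it by the valence formula.

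\subsection{The Frame shapes with $h=0$}
For $1^82^{-8}4^8$, the lattice $\Lambda$ has determinant $2^8$ and minimum at least $4$. So it is $E_8(2)$, and only level one is allowed. For $1^52^{-4}3^16^4$, the lattice $\sqrt6\Lambda^*$ has determinant $192$ and minimum at least $4$. So it is $E_6(2)$, and $\Lambda=E_6^*(3)$.

For $1^42^{-6}4^8$, the lattice $\sqrt8\Lambda^*$ has determinant $2^8$. By the valence formula it has the same theta series as $D_6(2)$. Hence $2\Lambda^*$ is even of determinant $4$ with $60$ roots, so it is $D_6$. The allowed levels are $1$ and $2$. The candidates of level $2$ are the vectors of odd norm in $\ZZ^6$, and no two of them are at distance $1$.

\subsection{The eta products of squarefree level}
Let $A=\Lambda^*/\Lambda$ and $j\mid N$. By \cite[Theorem 4.7]{Sch09},
\begin{equation}\label{eq:weil}
\theta|\mat10j1=|jA|^{-1/2}\sum_{\xi+\Lambda\in A^{j*}}\zeta_\xi\,\ee\big(\xi^2\tau/2+(\xi,z)\big),\qquad|\zeta_\xi|=1.
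\end{equation}
Here $A^{j*}$ is the coset of $jA$ consisting of the $\xi$ with $jx^2/2+(\xi,x)\in\ZZ$ for all $x\in A$ killed by $j$.

Let $f$ be one of $1^{24}$, $1^82^8$, $1^63^6$, $1^45^4$, $1^37^3$, $1^22^23^26^2$, and write $N=jm$. Then $A^{j*}=jA$. By \eqref{eq:weil}, the centres of level one at the cusp $1/j$ form the lattice $\sqrt m(\Lambda^*\cap m^{-1}\Lambda)$. Therefore
\begin{equation}\label{eq:noroots}
\Lambda^*\cap m^{-1}\Lambda\text{ has no vector of norm $2/m$, for every $m\mid N$.}
\end{equation}
Together with \eqref{eq:overlap}, this proves (II).

Let $\Lambda_1$ be the lattice of a second form with the same $f$. We claim that it lies in the genus of $\Lambda$. For $N\neq6$, the genus is determined by the level, the rank and the determinant. For $N=6$ there are two possible genera, distinguished by the value of the theta series at the cusp $1/2$. The difference of the two theta series has double zeros at $\infty$ and $0$, so it is a multiple of the eta quotient $1^{14}2^{-10}3^{-10}6^{14}$. In the local parameter at $1/2$, this quotient is proportional to $1+10q+\cdots$. By \eqref{eq:noroots}, neither theta series has a linear term there. So the difference is zero, and the claim follows.

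Hence $K\cong U\oplus\Lambda_1$, and $K$ contains a primitive isotropic vector $\rho_1$ with $\rho_1^\perp/\rho_1\cong\Lambda_1$. Using $W$ we move $\pm\rho_1$ into $\bar\cC$. By \eqref{eq:noroots} for $\Lambda_1$, it lies on no wall. By Proposition \ref{prop:simple} (3), it must be $\rho$. This proves (I).

\subsection{The Frame shapes $1^42^24^4$ and $1^22^14^18^2$}
The leading coefficient of $f|\mat10j1$ has absolute value $\prod(\gcd(j,d)/d)^{b_d/2}$. Comparing \eqref{eq:weil} with \eqref{eq:theta} determines $|jA|$ for all $j$ and shows that $A\cong\prod(\ZZ/d)^{b_d}$. The valence formula gives
$$
\frac{\theta(\tau,0)}{f(\tau)}=\frac{\eta(2\tau)^{48}}{\eta(\tau)^{24}\eta(4\tau)^{24}}-20\quad(N=4),\qquad
\frac{\theta(\tau,0)}{f(\tau)}=\frac{\eta(2\tau)^8\eta(4\tau)^8}{\eta(\tau)^8\eta(8\tau)^8}-6\quad(N=8).
$$
Both eta quotients vanish at the cusps other than $\infty$ and $0$. By \eqref{eq:theta}, there are at least $20$, respectively $6$, centres of level one and norm $2$ at each of these cusps.

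Let $N=4$. The Jordan component of $A$ of exponent $4$ is even, because $\Lambda$ has level $4$. The component of exponent $2$ is odd, because the rank $10$ is not divisible by $4$. Let $a_1,a_2$ be orthogonal generators of the latter. All candidates of level $2$ lie in $A^{2*}=a_1+a_2+2A$. The elements of this coset have order $2$ and integral inner products, which proves (II).

By \eqref{eq:weil}, the $20$ centres at $1/2$ give vectors of norm $1$ in this coset. Up to sign they form an orthonormal basis, for which $2\ZZ^{10}\subset\Lambda\subset\ZZ^{10}$. The code $\Lambda/2\ZZ^{10}$ is even, of dimension $5$ and minimum weight at least $4$. It contains the all-one word because $2\Lambda^*$ is even. The columns of a parity check matrix are thus ten distinct points of the affine space $\FF_2^4$ with sum zero. The other six points also have sum zero, so any five of them are affinely independent. Such a configuration is unique up to affine maps, which proves (I).

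Let $N=8$. Then $A$ is the orthogonal sum of cyclic groups $\langle a\rangle$ and $\langle b\rangle$ of orders $2$ and $4$ and an even component of exponent $8$. The candidates of level $2$ lie in $A^{4*}=2b+4A$, and those of level $4$ lie in $A^{2*}=a+2A$. The first coset pairs integrally with both cosets, and inner products within the second lie in $\frac12\ZZ$. So \eqref{eq:overlap} cannot hold, which proves (II).

The centres at $1/4$ and $1/2$ give six vectors of norm $1$ in $A^{4*}$ and six of norm $1/2$ in $A^{2*}$. By these inner products, they provide an orthogonal basis $v_1,v_2,v_3,w_1,w_2,w_3$ of $V$ with $v_i^2=1$ and $w_i^2=1/2$. If $L$ is spanned by the $v_i$ and $2w_i$, then $2L\subset\Lambda\subset L$. The code $\Lambda/2L\subset\FF_2^3\times\FF_2^3$ has dimension $3$. For a word $(v,w)$, the number $\mathrm{wt}(v)+2\,\mathrm{wt}(w)$ is even and different from $2$. The code contains $(000,111)$ because $\sqrt8\Lambda^*$ is even. It is therefore the graph of an isomorphism from the even-weight subcode of $\FF_2^3$ onto $\FF_2^3/\langle111\rangle$. Any two such isomorphisms differ by a permutation of the $w_i$. This proves (I) and completes the proof of Theorem \ref{MTH3}.

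\section{Proof of Theorem \ref{MTH4}}\label{sec:th4}

The construction imitates the twisting of a denominator by an automorphism of order three \cite{Bor92}. Let $K_{12}$ be the Coxeter--Todd lattice and $\tilde M=U\oplus U(3)\oplus K_{12}$. By \cite{Sch04,Sch06}, the form $\Phi=\Phi_{1^63^6}$ has weight $6$ on $\tilde M$. Its zeros are simple, and they are the divisors orthogonal to the vectors of norm $2$ in $\tilde M$ and of norm $2/3$ in $\tilde M^*$. Its boundary value at the standard isotropic plane $P$ of $U\oplus U(3)$ is $f_1^3$, where $f_1(\tau)=\eta(\tau)^2\eta(3\tau)^2$.

Let $\mathcal E$ be the ring of Eisenstein integers. The lattice $K_{12}$ consists of the vectors of $\mathcal E^6$ which reduce modulo $2$ to a word of the hexacode, and $K_{12}^*=K_{12}/\sqrt{-3}$ \cite{CS99}. Let $s$ permute the three couples of coordinates cyclically. The words fixed by $s$ form a line, so the fixed lattice has an orthogonal $\mathcal E$-basis of two vectors of norm $6$. It is $L(3)$ with $L=A_2\oplus A_2$.

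Divide the quadratic form by $3$. The sublattices of $\tilde M$ and $\tilde M^*$ fixed by $s$ become
$$
M_1=\ZZ^2\oplus\ZZ^2\oplus L,\qquad M_2=\ZZ^2\oplus\tfrac13\ZZ^2\oplus L^*,\qquad Q(a,b,c,d,x)=\tfrac13ab+cd+\tfrac12x^2,
$$
and $P$ is spanned by the $b$-axis and the $d$-axis. Let $H$ be the reduced divisor on $\cD(M_1)$ defined by the vectors of $M_1$ with $Q=1/3$ and those of $M_2$ with $Q=1/9$. The restriction $G$ of $\Phi$ to $\cD(M_1)$ has boundary value $f_1^3$, so it is nonzero. The mirrors not fixed by $s$ come in triples with a common restriction. Hence $\operatorname{div}G=H+3E$ with $E\geq0$.

We now construct a Borcherds product on the even lattice $M_2^*=3\ZZ^2\oplus3\ZZ^2\oplus L$, whose discriminant group has order $3^8$. Put $\chi(j)=2$ if $3\mid j$, and $\chi(j)=-1$ otherwise. Define two even functions on $M_2/M_2^*$ by
$$
\varphi_1=\begin{cases}\chi(c+d)&\text{on $M_1$, if $ab\equiv1\bmod3$,}\\0&\text{otherwise,}\end{cases}\qquad
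\varphi_2=\begin{cases}\chi(a+b)&\text{if $9cd\equiv1\bmod3$,}\\0&\text{otherwise.}\end{cases}
$$
Summing separately over $(a,b)$ and $(c,d)$ shows that the unitary Fourier transform of $\varphi_1$ is $\varphi_2/9$. Let $\|$ denote the action of weight $-2$ twisted by the Weil representation. The signature is $4$ and $f_1(-1/\tau)=-\frac13\tau^2f_1(\tau/3)$, so $\psi=\varphi_1/f_1$ satisfies
$$
\psi\big\|\mat0{-1}10=\frac{\varphi_2}{3f_1(\tau/3)}.
$$
We have $Q\equiv1/3\pmod 1$ on the support of $\varphi_1$, and $Q\equiv1/9\pmod{1/3}$ on that of $\varphi_2$. So $\psi$ is invariant under $-1$, $\mat1101$ and $\mat1031$, which generate $\Gamma_0(3)$. The sum of $\psi\|\gamma$ over $\Gamma_0(3)\backslash\SL_2(\ZZ)$ is a weakly holomorphic modular form without constant terms. Its principal part consists of $\varphi_1q^{-1/3}$, and of $\varphi_2q^{-1/9}$ on the classes with $Q\equiv1/9\pmod1$.

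By \cite[Theorem 13.3]{Bor98}, its Borcherds lift $B$ has weight $0$ and divisor $3H_0-H$, where $H_0$ is the part of $H$ on which $\chi$ takes the value $2$. Thus $\operatorname{div}(GB)=3(H_0+E)$. Since $\cD(M_1)$ is simply connected, $GB=\Psi^3$ for a special modular form $\Psi$ of the singular weight $2$.

The isometry $\iota(a,b,c,d,x)=(a,b+3c,c,d-a,x)$ preserves $H$ and $\operatorname{div}G$, and hence $E$. The three translates of $H_0$ under $\iota$ partition $H$. So $\Psi\cdot(\Psi\circ\iota)\cdot(\Psi\circ\iota^2)$ is a constant multiple of $G$. As $\iota$ is a translation of $\omega$, the three factors have the same boundary value at $P$. This value is therefore a multiple of $f_1$, which is equivalent to $\eta(3\tau)^2\eta(9\tau)^2$.

Finally, suppose that $f_1$ is equivalent to some $\eta_g$. The group generated by $\Gamma_0(3)$ and the Fricke involution preserves $\CC f_1$ and is transitive on the cusps. So $\eta_g$ is proportional to $f_1(3\tau+t)$ for a real $t$. Since $f_1(3\tau)=q-2q^4+\cdots$ and $\eta_g$ has rational coefficients, $2t\in\ZZ$. Then $g$ has Frame shape $3^29^2$ or $3^{-2}6^69^{-2}12^{-2}18^636^{-2}$. Neither occurs in $\Co$ \cite{Kon85}. This completes the proof of Theorem \ref{MTH4}.

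\end{document}
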